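# One extra job: a short proof of the price-of-anarchy bounds for ACOORD, BCOORD and CCOORD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis introduced three coordination mechanisms for selfish jobs on $m$ unrelated machines. In three separate analyses he bounded their prices of anarchy by $O(\log m)$, $O(\log m/\log\log m)$ and $O(\log^2 m)$. We give one short, self-contained proof of all three bounds. The idea is to measure each machine by the time at which it would finish one extra job. The proof improves each of the original explicit price-of-anarchy bounds. For the third mechanism, CCOORD, it replaces $O(\log^2 m)$ by the tight bound $O(\log m)$.

## 1. The theorem

There are $n$ jobs and $m\ge2$ machines. Job $i$ has size $w_{ij}\in(0,\infty]$ on machine $j$, and $w_i=\min_j w_{ij}$ is finite. Each job chooses a machine on which its size is finite. The *load* of a machine is the total size of its jobs, and OPT is the minimum over all assignments of the maximum load.

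A mechanism gives each job a completion time $C_i$. An *equilibrium* is an assignment in which no job can lower its completion time by changing machines. The *price of anarchy* is the largest value of $\max_i C_i/\mathrm{OPT}$ over equilibria, and the *price of stability* is the smallest.

The mechanisms of Caragiannis [1] have a parameter $p\ge1$. Throughout, we write
$$q=p+1.$$
Let $A=(a_1,\dots,a_k)$ list the sizes of the jobs on machine $j$ in increasing order of job index. If job $i$ is in position $r$, it completes at time
$$C_i=(w_{ij}/w_i)^{1/p}\,\tau_r(A),$$
where its *base time* is
$$
\tau_r(A)=
\begin{cases}
a_1+\dots+a_r &\text{for ACOORD},\\
a_1+\dots+a_k &\text{for BCOORD},\\
\Psi_p(A)^{1/p} &\text{for CCOORD}.
\end{cases}
$$
For CCOORD, $p$ is an integer, and for integers $d\ge1$,
$$\Psi_d(A)=d!\sum_{\substack{\nu_1+\dots+\nu_k=d\\ \nu_1,\dots,\nu_k\ge0}}a_1^{\nu_1}\cdots a_k^{\nu_k},\qquad \Psi_d(\emptyset)=0.$$
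BCOORD and CCOORD are *anonymous*: they do not depend on the job indices.

**Theorem.** *Every equilibrium satisfies*
$$\max_i C_i\le K\,m^{1/q}\,\mathrm{OPT},$$
*where $K=2q$ for ACOORD and CCOORD, and $K=(2p+1)/\ln q$ for BCOORD.*

For $p=\Theta(\log m)$ we have $m^{1/q}=O(1)$. The price of anarchy is then $O(\log m)$ for ACOORD and CCOORD, and $O(\log m/\log\log m)$ for BCOORD. For any fixed $p\ge1/\epsilon-1$, it is $O(m^\epsilon)$ for all three.

### Previous results

Azar, Jain and Mirrokni [2] obtained price of anarchy $O(\log m)$ with a mechanism that may have no equilibrium, and $O(\log^2m)$ with one that always has an equilibrium. Both use job indices.

The bounds proved in [1] compare with ours as follows. Theorem numbers refer to the arXiv version.

| Mechanism | Bound in [1] | Bound here |
|---|---|---|
| ACOORD (Theorem 7) | $e\,q\,m^{1/q}+1$ | $2q\,m^{1/q}$ |
| BCOORD (Theorem 9) | $\frac{2p+1}{\ln q}\,m^{1/q}+1$ | $\frac{2p+1}{\ln q}\,m^{1/q}$ |
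| CCOORD (Theorem 17) | $\frac{q^2}{\ln2}\,m^{1/q}+p$ | $2q\,m^{1/q}$ |

Abed and Huang [3] proved an $\Omega(\log m/\log\log m)$ lower bound for deterministic symmetric mechanisms satisfying independence of irrelevant alternatives. This matches the bound for BCOORD.

Caragiannis and Fanelli [4] obtained an anonymous mechanism with guaranteed equilibria and price of anarchy $O(\log m)$ by designing a new one, DCOORD. It also has constant price of stability. Their analysis follows the pattern of [1], and they list $O(\log^2m)$ as the bound for CCOORD.

### What is new

The new step is Lemma 1, which reduces all three theorems to an inequality about a single machine. For ACOORD and CCOORD, that inequality is a telescoping sum. For BCOORD, it follows from $e^z\ge1+z$. To my knowledge, the $O(\log m)$ price of anarchy of CCOORD is also new.

Several ingredients are standard. Summing the jobs' inequalities against an optimal assignment and applying Hölder's inequality is familiar from load balancing and routing [5, 6]. Two-coefficient inequalities for a single resource are familiar from smoothness arguments [7]. The telescoping step for ACOORD appears, without the extra job, in [1]. The moment formula (4) is known; see [8] and [9, Lemma 12].

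## 2. Proof of the theorem

For a list $A=(a_1,\dots,a_k)$, possibly empty, write $(A,b)$ for $A$ with $b$ appended. Define
$$u=u(A)=\tau_{k+1}(A,1),\qquad S=S(A)=\sum_{r=1}^k a_r\,\tau_r(A)^p.$$
Thus $u>0$ is the base time of an extra job of size 1, placed last.

### Reduction to one machine

**Lemma 1.** *Fix one of the three mechanisms. Suppose that $\lambda,\mu\ge0$ and that every list satisfies*
$$u^q\le\lambda S+\mu u^p. \tag{1}$$
*Then every equilibrium satisfies $\max_i C_i\le(\lambda+\mu)\,m^{1/q}\,\mathrm{OPT}$.*

**Proof.** Completion times scale linearly with the sizes, so assume $\mathrm{OPT}=1$. Fix an equilibrium, and let $u_j,S_j$ be the values of $u,S$ on machine $j$.

Suppose $w_{ij}\le1$. By moving to machine $j$, or staying there, job $i$ gets base time at most $u_j$. For ACOORD and BCOORD, this is because $u_j$ is the current load plus 1. For CCOORD, it is because $\Psi_p$ is symmetric and does not decrease when an entry is enlarged or appended. The equilibrium condition therefore gives
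$$w_iC_i^p\le w_{ij}\,u_j^p\qquad\text{whenever }w_{ij}\le1. \tag{2}$$

We use (2) twice. First take a machine with $w_{ij}=w_i$, noting that $w_i\le\mathrm{OPT}=1$. This gives
$$\max_i C_i\le\max_j u_j\le U,\qquad\text{where } U=\Big(\sum_j u_j^q\Big)^{1/q}.$$
Next take $j$ to be the machine of job $i$ in an optimal assignment, and sum over $i$. Every load in that assignment is at most 1, so
$$\sum_j S_j=\sum_i w_iC_i^p\le\sum_j u_j^p.$$
Summing (1) over the machines and applying Hölder's inequality now yields
$$U^q\le(\lambda+\mu)\sum_j u_j^p\le(\lambda+\mu)\,m^{1/q}\,U^p.$$
Divide by $U^p$. ∎

It remains to verify (1) with $\lambda+\mu\le K$. Put $a_{k+1}=1$.

### ACOORD

Let $s_r=a_1+\dots+a_r$, so that $s_0=0$ and $s_{k+1}=u$. By the mean value theorem,
$$u^q=\sum_{r=1}^{k+1}\big(s_r^q-s_{r-1}^q\big)\le q\sum_{r=1}^{k+1}a_rs_r^p=q\,(S+u^p).$$
So (1) holds with $\lambda=\mu=q$.

### BCOORD

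Let $x$ be the load, so that $u=x+1$ and $S=x^q$. For $x>0$, two uses of $e^z\ge1+z$ give
$$\frac qe\Big(\frac xu\Big)^p=\frac qe\Big(1+\frac1x\Big)^{-p}\ge e^{\ln q-1-p/x}\ge\ln q-\frac px.$$
Multiplying by $xu^p$ gives $(q/e)S\ge(x\ln q-p)\,u^p$, which also holds for $x=0$. Substituting $x=u-1$, we get
$$u^q\ln q\le(q/e)\,S+(p+\ln q)\,u^p.$$
Since $\ln q\le q/e$, the two coefficients on the right sum to at most $p+q=2p+1$. So (1) holds with $\lambda+\mu\le(2p+1)/\ln q$.

### CCOORD

We need two identities. The monomials of degree $q$ that contain the variable $b$ are exactly $b$ times the monomials of degree $p$. Hence
$$\Psi_q(A,b)-\Psi_q(A)=q\,b\,\Psi_p(A,b). \tag{3}$$
Next, let $\xi_1,\dots,\xi_k$ be independent exponential random variables of mean 1. Then
$$\Psi_d(A)=\mathbb E\big[(a_1\xi_1+\dots+a_k\xi_k)^d\big], \tag{4}$$
because the moments $\mathbb E[\xi_r^{\nu}]=\nu!$ cancel the denominators of the multinomial coefficients. By Jensen's inequality, $\Psi_d(A)^{1/d}$ is therefore nondecreasing in $d$.

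Using this monotonicity and then telescoping (3), we obtain
$$u^q=\Psi_p(A,1)^{q/p}\le\Psi_q(A,1)=q\sum_{r=1}^{k+1}a_r\,\Psi_p(a_1,\dots,a_r)\le q\,(S+u^p).$$
In the last step, each term with $r\le k$ is at most $a_r\Psi_p(A)$, and the final term equals $u^p$. So (1) holds with $\lambda=\mu=q$.

This completes the proof of the theorem. ∎

## 3. Feasibility, equilibria and tightness

For completeness we prove the guarantees that accompany the bounds in [1]. The potentials and the convergence argument are those of [1]. A *potential* is a function on assignments that strictly decreases with every improving move, so its minimizers are equilibria.

**Feasibility.** All three mechanisms satisfy $\tau_r(A)\ge a_1+\dots+a_r$. For CCOORD this follows from $\Psi_p^{1/p}\ge\Psi_1$. Consider the jobs on one machine that must complete by time $t$, and let $r$ be the last position among them. Their total size is at most $a_1+\dots+a_r\le\tau_r(A)\le t$. Running the jobs in order of their prescribed completion times, with idle time as needed, therefore realizes those times.

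**ACOORD has a potential and converges in $n$ rounds.** Job $i$ does not affect jobs $1,\dots,i-1$. An improving move thus decreases $(C_1,\dots,C_n)$ lexicographically, and the lexicographic rank of this vector is a potential.

Suppose every job gets a turn in each round, and moves to a best response whenever it can improve. Once jobs $1,\dots,i-1$ have stopped moving, job $i$ is at a best response after its next turn and remains so. By induction, an equilibrium is reached within $n$ rounds.

**CCOORD has a potential.** Let $A_j$ be the list on machine $j$, and put $\Phi=\sum_j\Psi_q(A_j)$. By (3) and symmetry, deleting job $i$ lowers $\Phi$ by $q\,w_iC_i^p$. A move by job $i$ that changes $C_i$ to $C_i'$ therefore changes $\Phi$ by $q\,w_i\big((C_i')^p-C_i^p\big)$. Hence $\Phi$ is a potential.

**Price of stability of CCOORD.** Equilibria exist, so the $O(\log m)$ bound of [1, Theorem 15] follows at once from our theorem.

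The explicit constant in that proof can also be recovered. Let $\mathrm{OPT}=1$. Since $\Psi_q(A)\le q!\,(\sum_r a_r)^q$, an optimal assignment has $\Phi\le m\,q!$, and so does a minimizer of $\Phi$. At that equilibrium, (4) and the triangle inequality in $L^p$ give
$$\max_iC_i\le\max_ju_j\le\max_j\Psi_p(A_j)^{1/p}+(p!)^{1/p}\le\Phi^{1/q}+p\le q\,m^{1/q}+p.$$

**The logarithmic bound for ACOORD is tight.** We use the halving construction from online load balancing [10]. Let $h=\lfloor\log_2m\rfloor$, and start with $2^h$ active machines. In each of $h$ phases, pair up the active machines. For each pair, create a job of size 1 on these two machines and $\infty$ elsewhere. Place it on one machine of the pair and deactivate the other. Index the jobs in order of creation.

A job of phase $r$ finds $r-1$ earlier jobs on each of its two machines. The assignment is thus an equilibrium with $\max_iC_i=h$. Placing each job on the machine it deactivated shows that $\mathrm{OPT}=1$.

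**The logarithmic bound for CCOORD is tight.** A single job with size 1 on every machine completes at time $(p!)^{1/p}\ge p/e$. For $p=\Theta(\log m)$, the worst-case prices of anarchy and stability of CCOORD are therefore both $\Theta(\log m)$.

The counterexamples in [1], such as the improvement cycle for BCOORD, are separate negative results. We neither use nor reprove them.

## 4. Comparison with the earlier proofs

The proofs in [1] and [4] have two stages. They first compare a norm or a potential of the equilibrium with that of an optimal assignment, using Minkowski's inequality. They then convert the result into a bound on completion times. The number $u_j$ serves both purposes through the single inequality (2). The only property of the optimal assignment that we use is that its loads are at most 1.

As a result, Section 2 dispenses with the following parts of [1]:

- Minkowski's inequality and the superadditivity lemma (Lemmas 2 and 3), both of which [4] also uses;
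- the three separate completion-time lemmas (Lemmas 6, 8 and 14);
- the comparison of potentials by binomial expansion (Lemma 16);
- most of the six-part lemma on $\Psi_d$ and its appendix (Lemma 12). Two parts remain, and we proved them through (3) and (4). The second replaces an argument that counts partitions of multisets.

This also explains the improvement for CCOORD. The proof in [1] loses one factor of order $q$ in comparing $\Phi^{1/q}$ at the equilibrium with $\Phi^{1/q}$ at the optimum. It loses another in comparing the latter with OPT. The proof in Section 2 never evaluates $\Phi$ at the optimum, so the factor is lost only once.
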